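\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\vt}{\vartheta}
\def\eps{\varepsilon}

\title{Ignition and extinction of counterflow diffusion flames: exactness of the S-curve at large activation energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine all steady states of the counterflow diffusion flame with one-step Arrhenius kinetics, unit Lewis numbers, and equal stream temperatures, when the activation energy is large. For every stoichiometric ratio they form a single curve with exactly two turning points. The outer branches are stable, the middle branch has Morse index one, and the ignition and extinction Damk\"ohler numbers obey the asymptotics derived formally by Li\~n\'an in 1974. We also prove that Li\~n\'an's equation for the reaction zone has no solution, one solution, or exactly two solutions according as its parameter is below, at, or above a critical value. This holds for every value $|\gamma|<1$ of the asymmetry parameter.
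\end{abstract}

\section{Introduction}

A diffusion flame burns where separately supplied fuel and oxidizer meet. When its peak temperature is plotted against the Damk\"ohler number, the ratio of the flow time to the chemical time, one expects an S-shaped curve whose turning points represent ignition and extinction. This picture goes back to Fendell \cite{fendell} and to the matched asymptotic analysis of Li\~n\'an \cite{linan}, and it underlies the flamelet models of turbulent combustion \cite{peters}. We prove it here for the counterflow configuration.

With unit Lewis numbers and both streams at the same temperature, the scaled temperature rise $u$ satisfies
\begin{equation}\label{e:pde}
u_t=u_{xx}+xu_x+D\,Y_FY_O\,e^{h(u)},\qquad h(u)=\frac{\beta u}{1+\sigma u},\qquad x\in\R.
\end{equation}
The scaled mass fractions of fuel and oxidizer are
\[
Y_F=\frac{Z}{Z_s}-u,\qquad Y_O=\frac{1-Z}{1-Z_s}-u,\qquad Z=N(x):=\frac1{\sqrt{2\pi}}\int_{-\infty}^xe^{-t^2/2}\,dt .
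\]
Here $Z$ is the mixture fraction and $Z_s=N(x_s)\in(0,1)$ is its stoichiometric value. The parameter $D>0$ is the Damk\"ohler number, $\sigma\ge0$ measures the heat release, and $\beta>0$ measures the activation energy.

\begin{definition}
A stationary solution of \eqref{e:pde} is \emph{admissible} if $u(\pm\infty)=0$ and $Y_F,Y_O>0$ on $\R$. We write $M=\max u$.
\end{definition}

\begin{theorem}[Exactness of the S-Curve]\label{t:1}
Fix $Z_s\in(0,1)$ and $\sigma\ge0$. For all sufficiently large $\beta$, the admissible solutions $(u,D)$ form a single smooth curve. It has exactly two turning points, both quadratic, at values $0<D_E<D_I$. There is exactly one admissible solution for $D<D_E$ and for $D>D_I$, there are exactly two for $D\in\{D_E,D_I\}$, and there are exactly three for $D_E<D<D_I$.
\end{theorem}

The turning points are governed by two limit problems. The first is the ignition problem
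\begin{equation}\label{e:ign}
\zeta_{xx}+x\zeta_x+\Lambda Z(1-Z)e^{\zeta}=0,\qquad \zeta(\pm\infty)=0 .
\end{equation}
The second is Li\~n\'an's equation for the reaction zone,
\begin{equation}\label{e:linan}
\vt''=\delta\,(\vt^2-\xi^2)\,e^{-\vt-\gamma\xi},\qquad \vt(\xi)>|\xi|,\qquad \vt'(\pm\infty)=\pm1 .
\end{equation}
It is often written with $\vt$ and $\xi$ rescaled so that $\delta^{-1/3}$ appears in the exponent. Our result for \eqref{e:linan} involves no small parameter.

\begin{theorem}[Exact Multiplicity for Li\~n\'an's Equation]\label{t:2}
For every $|\gamma|<1$ there is $\delta_E(\gamma)$ such that \eqref{e:linan} has no solution for $0<\delta<\delta_E$, exactly one for $\delta=\delta_E$, and exactly two for $\delta>\delta_E$. These two have Morse indices $0$ and $1$. Moreover,
\begin{equation}\label{e:deltaE}
\delta_E(\gamma)>\tfrac e4(1-|\gamma|)(1+|\gamma|)^2,\qquad \lim_{|\gamma|\to1}\frac{\delta_E(\gamma)}{1-|\gamma|}=e .
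\end{equation}
\end{theorem}

Put $G(Z,u)=Y_FY_Oe^{h(u)}$. The linearization at an admissible solution,
\[
\cL\phi:=-\phi_{xx}-x\phi_x-DG_u\phi ,
\]
is self-adjoint in $L^2(e^{x^2/2}dx)$, with eigenvalues $\lambda_1<\lambda_2<\cdots$. We call the solution \emph{stable} if $\lambda_1>0$, and \emph{degenerate} if $0$ is an eigenvalue.

\begin{proposition}[Stability and Location of the Turning Points]\label{p:1}
The curve in Theorem~\ref{t:1} has the following properties.
\begin{enumerate}
\item[(A)] \emph{stability:} The lower branch, over $0<D<D_I$, and the upper branch, over $D>D_E$, are stable and satisfy $\partial_Du>0$. On the middle branch, $\lambda_1<0<\lambda_2$.
\item[(B)] \emph{ignition:} There is a largest value $\Lambda_I>0$ for which \eqref{e:ign} is solvable, and
\[
D_I=(1+o(1))\,\Lambda_I\,Z_s(1-Z_s)\,\beta^{-1}\qquad\text{as }\beta\to\infty.
\]
\item[(C)] \emph{extinction:} With $\gamma=2Z_s-1$,
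\[
D_E=(1+o(1))\,\frac{\delta_E(\gamma)\,e^{-x_s^2}}{8\pi(1+\sigma)^6Z_s^2(1-Z_s)^2}\;\beta^3e^{-\beta/(1+\sigma)}\qquad\text{as }\beta\to\infty.
\]
\end{enumerate}
\end{proposition}

Li\~n\'an \cite{linan} identified four asymptotic regimes along the curve: ignition, partial burning, premixed flame, and near-equilibrium diffusion flame. All four appear as limits in our proof. He found the two branches of \eqref{e:linan} numerically, and the limit in \eqref{e:deltaE} is the leading term of his approximate formula for $\delta_E$. The stability of these branches has been studied in \cite{bnt,kg}.

On the rigorous side, Holmes \cite{holmes} determined the solutions of the isothermal equation $\vt''=\vt^2-\xi^2$. It has only one solution with $\vt>|\xi|$, so there is no extinction. Hastings and Poore \cite{hp1,hp2} treated the inner equation of the premixed flame regime. Activation energy asymptotics have been justified for premixed traveling fronts; see \cite{bns} and, recently, \cite{jelbart}. Exact S-curves are known for autonomous equations from catalysis and combustion \cite{dancer,dulou,kl}. We know of no earlier proof of the exact multiplicity for either \eqref{e:pde} or \eqref{e:linan}. Both equations are nonautonomous and in general have no reflection symmetry, and their nonlinearities are neither convex nor concave.

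Our framework is the classical one of \cite{cr,klo}: prove that kernel functions are positive, and then determine the direction of each turn. Reduction to limit problems at large activation energy appears in \cite{dancer}. Testing the linearization against the derivative of a monotone profile, and continuing all solutions to a range of parameters where they are unique, is used for Painlev\'e-II fronts in \cite{gks}. The main additional ingredients here are the identity \eqref{e:S}, which gives the direction of the extinction turn, and the exclusion of all turning points at intermediate temperatures.

\paragraph{Outline of the proof.} There are five steps:
\begin{enumerate}
\item[(i)] confine the temperature maximum to mixture fractions between $1/2$ and $Z_s$;
\item[(ii)] show that kernel functions of the inner problems have no zeros, and that every turning point of \eqref{e:linan} is a minimum of $\delta$;
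\item[(iii)] show that degenerate solutions with $\beta M$ bounded are local maxima of $D$;
\item[(iv)] show that degenerate solutions with $\beta M\gg1$ are close to solutions of \eqref{e:linan}, and hence are local minima of $D$;
\item[(v)] count the turning points by continuing stable solutions to $D\ll1$ and to $D\gg1$.
\end{enumerate}
Steps (i) and (ii) occupy Sections~\ref{s:2} and~\ref{s:3}, and Theorem~\ref{t:2} is proved in Section~\ref{s:4}. Sections~\ref{s:5}, \ref{s:6} and~\ref{s:7} contain steps (iii), (iv) and (v). Section~\ref{s:8} discusses what remains open.

\section{The mixture fraction formulation}\label{s:2}

Set $s_F=1/Z_s$, $s_O=1/(1-Z_s)$, and $s=s_F+s_O=s_Fs_O$. With $Z$ as independent variable, the stationary problem is the flamelet equation
\begin{equation}\label{e:Z}
-u_{ZZ}=R:=D\,w(Z)\,G(Z,u),\qquad u(0)=u(1)=0,\qquad w=2\pi e^{x^2}.
\end{equation}
An admissible solution is strictly concave in $Z$, hence positive, and $Y_F,Y_O$ are strictly convex. Since $Y_F(0)=Y_O(1)=0$ and $Y_F-Y_O=s(Z-Z_s)$, we obtain
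\begin{equation}\label{e:mono}
0<\partial_ZY_F<s,\qquad -s<\partial_ZY_O<0,\qquad \min(Y_F,Y_O)\le 1-u(Z_s).
\end{equation}
Also $G_u=G\,(h'-1/Y_F-1/Y_O)$ and $h'\le\beta$, so
\begin{equation}\label{e:Gu}
G_u<0\quad\text{wherever } u\ge0 \text{ and } 0<\min(Y_F,Y_O)<1/\beta .
\end{equation}

We work in $H=H^1_0(0,1)$. The weight satisfies $Z^2(1-Z)^2w\sim x^{-2}$ as $|x|\to\infty$. By Hardy's inequality, $H$ embeds compactly in $L^2(w\,dZ)$. Hence $(u,D)\mapsto-u_{ZZ}-DwG$ is a smooth map into $H^{-1}$, defined where $1+\sigma u>0$, and its derivative $w\cL$ is Fredholm of index zero.

Admissibility is an open condition among solutions. Indeed, a solution uniformly close to an admissible one has $Y_O>0$ on $(0,Z_s]$ and $Y_F>0$ on $[Z_s,1)$. The maximum principle for $\partial_Z^2Y_F=(DwY_Oe^h)Y_F$ then gives $Y_F>0$ on $(0,Z_s]$, and $Y_O$ is treated in the same way. It is also a closed condition, because a nontrivial nonnegative solution of such a linear equation has no interior zero. Concave, uniformly Lipschitz functions in $H$ form a precompact set. Therefore the set of admissible solutions is compact over compact intervals of $D$.

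\begin{lemma}[Position of the maximum]\label{l:peak}
An admissible solution attains its maximum at a point $Z=z$ of the closed interval between $1/2$ and $Z_s$. A solution of \eqref{e:ign} with $\Lambda>0$ attains its maximum at $Z=1/2$.
\end{lemma}

\begin{proof}
By the reflection $(x,Z_s)\mapsto(-x,1-Z_s)$, it suffices to exclude $z>\max(1/2,Z_s)$. Suppose this holds, and write $z=N(x_m)$ with $x_m>0$. For $0<v<M$, let $x_l<x_m<x_r$ be the points where $u=v$. Let $Z_l,Z_r$ and $p_l,p_r$ be the values of $Z$ and of $|u_x|$ there.

We first claim that $x_l+x_r\ge2x_m$ implies $G(Z_l,v)\ge G(Z_r,v)$. Since $N$ is log-concave,
\[
\frac{Z_l}{1-Z_r}\ge\frac{N(2x_m-x_r)}{N(-x_r)}\ge\frac{N(x_m)}{N(-x_m)}=\frac z{1-z}.
\]
Together with $v<s_O(1-Z_r)$, this gives
\[
Z_l+Z_r-1\ge(1-Z_r)\frac{2z-1}{1-z}\ge(2Z_s-1)v .
\]
The claim follows, because
\[
G(Z_l,v)-G(Z_r,v)=s\,e^{h(v)}(Z_r-Z_l)\bigl(Z_l+Z_r-1-(2Z_s-1)v\bigr).
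\]

At the maximum we have $G_Z\le0$, so $u_{xxx}(x_m)=D(x_mG-N'G_Z)>0$. By Taylor expansion, $p_l>p_r$ for $v$ close to $M$. As $v$ decreases, $x_l+x_r$ increases from $2x_m$ for as long as $p_l>p_r$. At a first level where $p_l=p_r$ we would have
\[
-\frac12\frac{d}{dv}(p_l^2-p_r^2)=D\bigl(G(Z_l,v)-G(Z_r,v)\bigr)+(x_l+x_r)p_l>0,
\]
which is impossible. Hence $x_l+x_r>2x_m$ for all $v$, that is, $u(x_m+t)>u(x_m-t)$ for all $t>0$.

On the other hand, $u(x_m-t)\ge MN(x_m-t)$ by concavity in $Z$, while $u(x_m+t)\le s_ON(-x_m-t)$. This is a contradiction for large $t$, since $N(-x_m-t)/N(x_m-t)\sim e^{-2x_mt}$.

For \eqref{e:ign} the same argument applies with $2Z_s-1$ replaced by $0$. In the last step we use $-\zeta_{ZZ}\le C/(Z(1-Z))$, which gives $\zeta(x_m+t)\le C(1+t^2)N(-x_m-t)$.
\end{proof}

We will use the turning point theorem of Crandall and Rabinowitz \cite[Thm.~3.2]{cr} in the following form. Suppose that $-v''-Dn(\cdot,v)$ defines a smooth map between Banach spaces, with Fredholm linearization of index zero. Suppose that at some solution $n$ has a strict sign, the kernel is spanned by $\phi>0$, and the range is annihilated by $\phi$. Then the nearby solutions form a smooth curve $(v(t),D(t))$ with $\dot v(0)=\phi$ and $\dot D(0)=0$. Differentiating the equation and the eigenvalue problem gives
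\begin{equation}\label{e:fold}
\ddot D(0)\int n\phi=-D\int n_{vv}\phi^3=\dot\lambda_1(0)\,\|\phi\|^2 ,
\end{equation}
where the norm is that of the eigenvalue problem. If these quantities are nonzero, we call the solution a \emph{fold}.

An \emph{arc} is a maximal smooth family of nondegenerate solutions, parametrized by $D$ in an open interval. The Morse index is constant along an arc. By \eqref{e:fold}, each fold is an end of exactly two arcs, one stable and one of index one. Suppose that the solution set is compact over compact subsets of $D\in(0,\infty)$, and that all degenerate solutions are folds. Then, by the implicit function theorem, each end of an arc is at $D=0$, at $D=\infty$, or at a fold.

\section{The linearization in the reaction zone}\label{s:3}

We use a standard fact about $\phi''=Q\phi$ when $Q$ decays exponentially. The solutions that are bounded at one end form a one-dimensional space. Each nontrivial one has a nonzero limit at that end, and its derivative decays exponentially there.

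Fix $|\gamma|<1$ and set $\alpha_\pm=(1\pm\gamma)/2$. For a solution of \eqref{e:linan}, the positive functions $a=\vt-\xi$ and $b=\vt+\xi$ satisfy
\begin{equation}\label{e:ab}
b''=\delta\,ab\,e^{-\alpha_-a-\alpha_+b},\qquad a=b-2\xi,\qquad 0<b'<2 .
\end{equation}
A \emph{premixed profile} is a solution $b>0$ of \eqref{e:ab} with the prefactor $a$ deleted, such that $b''/b$ decays exponentially at both ends. In that case $a$ need not be positive.

For both kinds of profile, define
\[
p=\tfrac12b',\qquad q=1-p,\qquad \rho=b''=2p',\qquad f=\frac1a-\alpha_-,\qquad g=\frac1b-\alpha_+,
\]
where the term $1/a$ is omitted for a premixed profile. The function $\rho$ decays exponentially. The fact above, applied to $b''=(\rho/b)b$, gives $\inf b>0$, and likewise $\inf a>0$ for \eqref{e:linan}. So $f$ and $g$ are bounded, $f$ is nondecreasing, and $g$ is strictly decreasing.

The linearization is $\cA=-\partial_\xi^2+\rho(f+g)$. From $\rho'=2(pg-qf)\rho$ we obtain
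\begin{equation}\label{e:Ap}
\cA p=\rho f,\qquad \cA q=\rho g .
\end{equation}

\begin{lemma}[Kernel functions have no zeros]\label{l:sign}
A bounded nontrivial solution of $\cA\phi=0$ has no zeros. For a premixed profile there is no such solution.
\end{lemma}

\begin{proof}
Suppose $\phi(\xi_0)=0$, and let $\psi=p-p(\xi_0)$. By \eqref{e:Ap}, $\cA\psi=\rho m$, where $m=q(\xi_0)f-p(\xi_0)g$ is strictly increasing.

If $m(\xi_0)\ge0$, let $(\xi_0,\xi_1)$ be the adjacent nodal interval, with $\xi_1\le\infty$, and take $\phi>0$ there. Then
\[
0<\int_{\xi_0}^{\xi_1}\phi\,\cA\psi=\bigl[\psi\phi'-\phi\psi'\bigr]_{\xi_0}^{\xi_1}=(\psi\phi')(\xi_1)\le0 ,
\]
a contradiction. If $m(\xi_0)<0$, use the nodal interval $(\xi_1,\xi_0)$ on the left. There the integral is negative, but it equals $-(\psi\phi')(\xi_1)\ge0$.

For a premixed profile, $0=\int\phi\,\cA p=-\alpha_-\int\rho\phi$. This is impossible when $\phi$ has no zeros.
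\end{proof}

The second derivative of the right side of \eqref{e:linan} with respect to $\vt$ equals $\rho\,[(f+g)^2-a^{-2}-b^{-2}]$. Its sign is not controlled pointwise, but the integral needed in \eqref{e:fold} has a sign.

\begin{lemma}[Direction of the turn]\label{l:dir}
Let $\vt$ solve \eqref{e:linan}, and let $\phi>0$ be a bounded solution of $\cA\phi=0$. Then
\[
\int_\R\rho\,\bigl[(f+g)^2-a^{-2}-b^{-2}\bigr]\phi^3\,d\xi<0 .
\]
\end{lemma}

\begin{proof}
Set
\[
\tau=\phi'/\rho,\qquad A=\phi+2q\tau,\qquad B=\phi-2p\tau .
\]
The functions $A$ and $B$ are the variations of $a$ and $b$ at fixed slope $p$. We have $\phi=pA+qB$ and $\tau'=fA+gB$. The function $\tau$ is bounded, since $|\phi''|\le C\rho$, $\phi'(\pm\infty)=0$, and $\rho'/\rho\to\mp2\alpha_\pm$ as $\xi\to\pm\infty$.

By \eqref{e:Ap},
\[
(\rho A)'=2\rho g\phi,\qquad (\rho B)'=-2\rho f\phi .
\]
Both $\rho A$ and $\rho B$ vanish at $\pm\infty$, and both $g$ and $-f$ are strictly decreasing. So $\rho A$ and $\rho B$ first increase and then decrease. Hence $A>0$ and $B>0$.

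Define $U$ and $W$ by $qU=\phi^3-pA^3$ and $pW=\phi^3-qB^3$. Explicitly,
\begin{align*}
U&=\phi^3-6p\phi^2\tau-12pq\phi\tau^2-8pq^2\tau^3,\\
W&=\phi^3+6q\phi^2\tau-12pq\phi\tau^2+8p^2q\tau^3 .
\end{align*}
These formulas give $pU+qW=3AB\phi-2\phi^3$. With $\phi'=\rho\tau$ and $p'=\rho/2$, they also give
\[
U'=-\rho(6\phi\tau^2+4q\tau^3)-6pA^2\tau',\qquad W'=\rho(6\phi\tau^2-4p\tau^3)+6qB^2\tau' .
\]
Now let
\[
S=\tfrac12\rho\,(gW-fU)-\rho^2\tau^3 .
\]
We have $f'=2q/a^2$, $g'=-2p/b^2$, and
\[
(\rho^2\tau^3)'=\rho^2\bigl[3(f+g)\phi\tau^2+2(qf-pg)\tau^3\bigr].
\]
So the terms of $S'$ that contain $\rho^2$ cancel, and
\[
\frac{S'}\rho=(pg-qf)(gW-fU)+3(fA+gB)(pfA^2+qgB^2)-\frac{qU}{a^2}-\frac{pW}{b^2}.
\]
The coefficients of $f^2$, $g^2$ and $fg$ on the right are $\phi^3+2pA^3$, $\phi^3+2qB^3$ and $2\phi^3$. Therefore
\begin{equation}\label{e:S}
\frac{S'}\rho=\bigl[(f+g)^2-a^{-2}-b^{-2}\bigr]\phi^3+p\,(2f^2+a^{-2})A^3+q\,(2g^2+b^{-2})B^3 .
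\end{equation}
Multiply by $\rho$ and integrate. Since $S(\pm\infty)=0$ and the last two terms are positive, the lemma follows.
\end{proof}

\section{Exact multiplicity for Li\~n\'an's equation}\label{s:4}

By reflection we may assume $0\le\gamma<1$. Fix $0<\eta<1-\gamma$. We seek $v=\vt-\log(2\cosh\xi)$ in the space of $C^2$ functions for which $v$ and $e^{\eta|\xi|}v''$ are bounded. Equation \eqref{e:linan} defines a smooth map from this space into the continuous functions that are $O(e^{-\eta|\xi|})$.

Between these spaces $-\partial_\xi^2$ has one-dimensional kernel and cokernel, and $\cA$ is a compact perturbation of it. The condition $\vt>|\xi|$ is open, because $\inf a$ and $\inf b$ are positive. In \eqref{e:fold} we use the eigenvalue problem $\cA\phi=\lambda e^{-\eta|\xi|}\phi$ with $\phi$ bounded. Its spectrum is discrete, and its negative eigenvalues count the Morse index.

\begin{lemma}[A priori bounds]\label{l:apriori}
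If \eqref{e:linan} has a solution, then $\delta>2e\alpha_-\alpha_+^2$. The set of solutions is compact over compact intervals of $\delta$.
\end{lemma}

\begin{proof}
Multiplying \eqref{e:ab} by $b'$ and integrating gives
\[
2=\delta\int_\R ae^{-\alpha_-a}\,be^{-\alpha_+b}\,b'\,d\xi<\frac{\delta}{e\alpha_-\alpha_+^2}.
\]
Since $a\ge\vt(0)$ for $\xi\le0$ and $b\ge\vt(0)$ for $\xi\ge0$, the same identity gives
\[
\frac2\delta\le\frac1{\alpha_+^{2}}\sup_{t\ge\vt(0)}te^{-\alpha_-t}+\frac1{e\alpha_-}\int_{\vt(0)}^\infty te^{-\alpha_+t}\,dt .
\]
This bounds $\vt(0)$ when $\delta$ is bounded. Now $0<\vt-|\xi|\le\vt(0)$, so $\vt''\le C(1+|\xi|)e^{-(1-\gamma)|\xi|}$, and precompactness follows. In a limit, $a$ and $b$ are nontrivial nonnegative solutions of linear equations, so they remain positive.
\end{proof}

\begin{lemma}[Existence]\label{l:exist}
Problem \eqref{e:linan} has a solution for all $\delta\ge\bar\delta(\gamma)$, where $\bar\delta$ can be chosen so that $\bar\delta(\gamma)/(1-\gamma)\to e$ as $\gamma\to1$.
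\end{lemma}

\begin{proof}
Fix $0<\eps<1$ and set $K=2/\int_\eps^{1/\eps}te^{-\alpha_+t}dt$. Define a convex $C^{1,1}$ function $\bar b$ as follows. It equals $\eps$ on a left half-line. It then solves $\bar b''=K\bar be^{-\alpha_+\bar b}$ until it reaches $1/\eps$, where its slope is $2$. After that it is linear. For fixed $\eps$, the length $\ell$ of the middle interval is bounded uniformly in $\gamma$.

Translate $\bar b$ so that $\bar a=\bar b-2\xi$ equals $1/\alpha_-$ on the right half-line. On the middle interval, $\bar ae^{-\alpha_-\bar a}\ge e^{-1-2\alpha_-\ell}/\alpha_-$. Hence $\bar\vt=\bar b-\xi>|\xi|$ is a supersolution whenever
\[
\delta\ge K\alpha_-e^{1+2\alpha_-\ell}.
\]
The function $|\xi|$ is a subsolution. Solving between the two on expanding intervals gives an entire solution with $|\xi|\le\vt\le|\xi|+C$. It is convex, so $\vt'(\pm\infty)=\pm1$, and $\vt>|\xi|$ as in Lemma~\ref{l:apriori}. Finally, $K\to2$ if we let first $\gamma\to1$ and then $\eps\to0$.
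\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
By Lemmas~\ref{l:sign} and~\ref{l:dir} and by \eqref{e:fold}, every degenerate solution is a fold at which $\delta$ has a local minimum. By Lemma~\ref{l:apriori}, every arc therefore begins at a fold and extends to $\delta=\infty$. Lemma~\ref{l:exist} shows that there is at least one fold. Each fold begins exactly one stable arc, so it remains to show that there is only one stable arc.

On a stable arc, $\partial_\delta\vt=-\cA^{-1}(\rho/\delta)<0$ by the maximum principle. Moreover $\int(\vt^2-\xi^2)e^{-\vt-\gamma\xi}d\xi=2/\delta$. By Fatou's lemma, $\vt$ decreases to $|\xi|$ as $\delta\to\infty$. In particular $\min(a,b)\le\vt(0)<1$ for large $\delta$.

The right side of \eqref{e:linan} is strictly increasing in $\vt$ where $\min(a,b)<1$. So the difference $d$ of two such solutions is bounded and solves $d''=Qd$ with $Q>0$, which forces $d=0$. Any two stable arcs thus agree for large $\delta$, and hence coincide.

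There is therefore exactly one fold, at a value $\delta_E$, and there are exactly two arcs. Lemmas~\ref{l:apriori} and~\ref{l:exist} give \eqref{e:deltaE}.
\end{proof}

\section{Degenerate solutions with \texorpdfstring{$\beta M$}{beta M} bounded}\label{s:5}

In this section and the next we consider sequences of admissible solutions with $\beta\to\infty$. We suppress the index and pass to subsequences freely. The constants $c,C>0$ are uniform along the sequence.

\begin{lemma}\label{l:ign2}
Let $\zeta$ solve \eqref{e:ign} with $\Lambda>0$. Then the second eigenvalue of
\[
\cL_0=-\partial_x^2-x\partial_x-\Lambda Z(1-Z)e^\zeta
\]
is positive.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:peak}, $x\zeta_x<0$ for $x\ne0$. Differentiating \eqref{e:ign} gives
\[
\cL_0\zeta_x=\zeta_x+\Lambda(1-2Z)N'e^\zeta .
\]
Thus $\psi=|\zeta_x|>0$ satisfies $\cL_0\psi\ge\psi$ on each open half-line. By Picone's identity, the Rayleigh quotient of $\cL_0$ is at least $1$ on functions that vanish at $x=0$. These form a subspace of codimension one.
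\end{proof}

\begin{lemma}[Ignition folds]\label{l:ignfold}
Consider a sequence of degenerate solutions with $\beta M$ bounded. Eventually they are folds at which $D$ has a local maximum. Moreover $s\beta D\to\Lambda_I$, the largest value for which \eqref{e:ign} is solvable.
\end{lemma}

\begin{proof}
Let $\zeta=\beta u$ and $\Lambda=s\beta D$. Then
\[
-\zeta_{ZZ}=\Lambda w\,(Z-u/s_F)(1-Z-u/s_O)\,e^{h(u)},
\]
where $u\to0$ and $h(u)-\zeta\to0$ uniformly. The value of $\zeta$ at $Z=1/2$ is at least $c\Lambda$, so $\Lambda$ is bounded. Hence $0\le-\zeta_{ZZ}\le C/(Z(1-Z))$, and $(\zeta,\Lambda)$ converges uniformly to a solution $(\zeta_*,\Lambda_*)$ of \eqref{e:ign}.

Both $DG_u$ and $DG_{uu}/\beta$ converge uniformly to $\Lambda_*Z(1-Z)e^{\zeta_*}$. So the eigenvalues of $\cL$ converge to those of $\cL_0$, and the eigenfunctions converge in $H$. In particular $0$ is an eigenvalue of $\cL_0$, which forces $\Lambda_*>0$. By Lemma~\ref{l:ign2}, $0$ is the first eigenvalue of $\cL_0$, and eventually of $\cL$. The positive kernel functions $\phi\to\phi_*$ satisfy
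\[
\frac D\beta\int_0^1wG_{uu}\phi^3\,dZ\to\Lambda_*\int_0^1wZ(1-Z)e^{\zeta_*}\phi_*^3\,dZ>0 ,
\]
and \eqref{e:fold} gives $\ddot D<0$.

Finally, let $(\tilde\zeta,\tilde\Lambda)$ be any solution of \eqref{e:ign}. Testing the equation for $\tilde\zeta-\zeta_*$ against $\phi_*$ gives
\[
\int_0^1wZ(1-Z)\,\phi_*\bigl(\tilde\Lambda e^{\tilde\zeta}-\Lambda_*e^{\zeta_*}(1+\tilde\zeta-\zeta_*)\bigr)\,dZ=0 .
\]
By convexity of the exponential, $\tilde\Lambda\le\Lambda_*$.
\end{proof}

\section{Degenerate solutions with \texorpdfstring{$\beta M\gg1$}{beta M >> 1}}\label{s:6}

By reflection we may assume $Z_s\ge1/2$. The maximum point then satisfies $1/2\le z\le Z_s$, by Lemma~\ref{l:peak}. We set $\gamma=2Z_s-1$, so that $\alpha_+=Z_s$ and $\alpha_-=1-Z_s$. We consider sequences with
\begin{equation}\label{e:hyp}
\beta M\to\infty,\qquad \beta\,(1-u(Z_s))\ge1 .
\end{equation}
The second condition holds for every degenerate solution, by \eqref{e:mono} and \eqref{e:Gu}.

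Let $\nu=h'(M)$, which is comparable to $\beta$, and let $L=\nu M\to\infty$. Introduce the inner variables
\[
y=L(Z-z),\qquad \theta=\nu(M-u),\qquad X_F=LY_F,\qquad X_O=LY_O .
\]
In this section primes on functions of $y$ denote $y$-derivatives. We have $\theta(0)=\theta'(0)=0$. With $\kappa=\theta''(0)$,
\begin{equation}\label{e:inner}
\theta''=\frac{R}{\nu M^2}=\kappa\,\frac{w(Z)}{w(z)}\,\frac{X_F}{X_F(0)}\,\frac{X_O}{X_O(0)}\,e^{h(u)-h(M)},\qquad -C\theta\le h(u)-h(M)\le-\theta .
\end{equation}
By \eqref{e:mono}, $X_F'=s_F+M\theta'\in(0,s)$ and $X_O'\in(-s,0)$.

Fix $J=[Z_-,Z_+]=[\frac14,\frac{1+Z_s}2]$, and let $[y_-,y_+]$ be its image in $y$. On $J$ we have $c\le w\le C$. Concavity of $u$ and $0\le u\le M$ give $|\theta'|\le C$ there. Integration by parts in \eqref{e:Z} gives
\begin{equation}\label{e:moments}
\int_{y>0}(1-Z)\,\theta''\,dy=1,\qquad \int_{y<0}Z\,\theta''\,dy=1 .
\end{equation}

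\begin{lemma}[Concentration]\label{l:conc}
Under \eqref{e:hyp} we have $X_O(0)\ge X_F(0)\ge c$, $\ c\le\kappa\le C$, and $\theta\ge c|y|-C$.
\end{lemma}

\begin{proof}
Since $z\le Z_s$, we have $X_O(0)\ge X_F(0)$ and $X_O(0)\ge L(1-u(Z_s))$. The last quantity is at least $3L/4$ if $M\le1/4$, and at least $\nu/(4\beta)$ otherwise. So $X_O(0)\ge c$.

On a fixed short interval $[0,c]$, \eqref{e:inner} now gives $\theta''\ge c\kappa\,(1+y/X_F(0))$. Since $\theta'\le C$, it follows that $\kappa\le C$ and $\kappa\le CX_F(0)$. On $[-1,0]$ we then have $\theta''\le CX_F(0)$, so $X_F'\ge s_F-CX_F(0)$. As $X_F(-1)>0$, this forces $X_F(0)\ge c$.

Next define $y_1>0$ by $\theta(y_1)=1$. We claim that $y_1\le C$. By convexity, $\theta'(y_1/2)\le2/y_1$, and $\theta\ge y/y_1-1$ for $y\ge0$. So there is $\tilde y\in[y_1/4,y_1/2]$ with $\theta''(\tilde y)\le8/y_1^2$. The corresponding point $\tilde Z$ lies in $[z,\frac{1+z}2]\subset J$.

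For $y\ge y_1/2$ we compare the factors in \eqref{e:inner} at $y$ and at $\tilde y$. The quotient $X_O/(1-Z)$ is nonincreasing by convexity, and $(1-Z)^2w\le C$. Hence $(1-Z)wX_O\le CX_O(\tilde y)$. Also $X_F(y)\le C(y/y_1)X_F(\tilde y)$, because $s_F\le X_F'\le s$ for $y\ge0$. Therefore
\[
(1-Z)\,\theta''(y)\le C\,y_1^{-2}\,(y/y_1)\,e^{-y/y_1}\qquad\text{for } y\ge y_1/2.
\]
Now \eqref{e:moments} gives $1\le2/y_1+C/y_1$, which proves the claim.

On bounded intervals, \eqref{e:inner} gives $c\kappa\le\theta''\le C\kappa$. So $\theta(y_1)=1$ implies $\kappa\ge c$. Then $\pm\theta'(\pm1)\ge c$, and convexity gives the lower bound on $\theta$.
\end{proof}

Set $a=\nu Y_O=X_O/M$ and $b=\nu Y_F=X_F/M$. The equation $\cL\phi=0$ becomes $\phi''=Q\phi$, where
\[
Q=\theta''\Bigl(\frac1a+\frac1b-\frac{h'(u)}\nu\Bigr).
\]
We also need the rescaled second derivative of the nonlinearity,
\[
Q_2=\frac{DwG_{uu}}{\nu^3M^2}=\theta''\Bigl[\Bigl(\frac1a+\frac1b-\frac{h'(u)}\nu\Bigr)^2-\frac1{a^2}-\frac1{b^2}+\frac{h''(u)}{\nu^2}\Bigr].
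\]
After the square is expanded, the denominators in $Q$ and $Q_2$ cancel against the factors in \eqref{e:inner}. Lemma~\ref{l:conc} therefore gives, on the whole domain,
\begin{equation}\label{e:decay}
\theta''+|Q|+|Q_2|\le Cw\,e^{-c|y|},\qquad Z(1-Z)\,\theta''\le Ce^{-c|y|}.
\end{equation}
The second bound uses that $X_O/(1-Z)$ is nonincreasing and $X_F/Z$ is nondecreasing.

Along a subsequence, $z\to z_*$, $M\to M_*$, $\theta\to\theta_*$ in $C^2_{\rm loc}$, and $Q\to Q_*$ locally uniformly. By \eqref{e:moments} and \eqref{e:decay},
\begin{equation}\label{e:slopes}
\theta_*'(+\infty)=1/(1-z_*),\qquad \theta_*'(-\infty)=-1/z_* .
\end{equation}
Note that $\nu(1-u)=\alpha_-a+\alpha_+b$ and $(b-a)'=s/M$. There are three cases.

\begin{enumerate}
\item[(I)] \emph{Partial burning: $X_F(0)\to\infty$.} Then $\theta_*''=\kappa_*e^{-\theta_*}$ with $\kappa_*>0$, and $Q_*=-\theta_*''$.
\item[(II)] \emph{Premixed flame: $X_F(0)$ is bounded and $X_O(0)\to\infty$.} Then $Y_F(z)\to0$, so $M_*=s_Fz_*>0$. In the variable $\xi=sy/(2M)$, the function $b$ converges to a premixed profile.
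\item[(III)] \emph{Diffusion flame: $X_O(0)$ is bounded.} Then $1-M=O(1/\beta)$ and $z_*=Z_s$. In the variable $\xi=(b-a)/2$, the function $(a+b)/2$ converges to a solution of \eqref{e:linan}. The boundary conditions follow from \eqref{e:slopes}, and the parameter is
\begin{equation}\label{e:delta}
\delta=\lim\frac{4D\,w(Z_s)\,e^{h(1)}}{s^2\,h'(1)^3}.
\end{equation}
\end{enumerate}
In cases (II) and (III), $-\partial_y^2+Q_*$ is a positive multiple of the operator $\cA$ of Section~\ref{s:3}.

\begin{lemma}[Matching of kernel functions]\label{l:match}
Let $\phi\in H$ solve $\cL\phi=0$, normalized by $\phi^2+(\phi')^2=1$ at $y=0$. Then $\phi$ converges in $C^1_{\rm loc}$ to a bounded nontrivial solution of $\phi_*''=Q_*\phi_*$. With $\phi_*^\pm=\phi_*(\pm\infty)\ne0$, we have
\[
\phi_Z(Z_+)\to-\frac{\phi_*^+}{1-z_*},\qquad \phi_Z(Z_-)\to\frac{\phi_*^-}{z_*},
\]
and, uniformly,
\[
\phi=\phi_*-\phi_*^+\frac{Z-z}{1-z}+o(1)\ \text{ on }[0,y_+],\qquad \phi=\phi_*-\phi_*^-\frac{z-Z}{z}+o(1)\ \text{ on }[y_-,0].
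\]
On $(0,1)\setminus J$, $\phi$ has no zeros and is bounded in $H^1(dZ)$.
\end{lemma}

\begin{proof}
We treat the right side; the left side is identical. On $[Z_+,1)$ we have $y\ge cL$. So $\phi_{ZZ}=V\phi$ there, with $|V|=L^2|Q|\le Ce^{-cL}w$.

Let $\chi=\phi-\phi(Z_+)(1-Z)/(1-Z_+)$. Testing the equation against $\chi$ on $(Z_+,1)$ and using Hardy's inequality gives $\|\chi_Z\|_{L^2}\le o(1)\|\phi_Z\|_{L^2}$. Hence $\|\chi_Z\|_{L^2}\le o(1)|\phi(Z_+)|$. Also $|\chi_{ZZ}|\le o(1)|\phi(Z_+)|$ on a fixed interval to the right of $Z_+$. Therefore
\begin{equation}\label{e:robin}
\phi_Z(Z_+)=-(1+o(1))\,\frac{\phi(Z_+)}{1-Z_+}.
\end{equation}
If $\phi$ vanished at some $Z'\in[Z_+,1)$, the same estimate on $(Z',1)$ would give $\phi\equiv0$.

On $[0,y_+]$, \eqref{e:decay} and Gronwall's inequality give $|\phi|\le C(1+y)$, and $\phi$ converges in $C^1_{\rm loc}$ to some $\phi_*\not\equiv0$. Integrating the equation twice gives
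\[
\phi(y)=(Z-z)\,\phi_Z(Z_+)+\Phi(y),\qquad \Phi(y)=\phi|_{y=0}-\int_0^{y_+}\min(t,y)\,Q\phi\,dt .
\]
By dominated convergence, $\Phi$ converges uniformly to a bounded function $\Phi_*$ that has a limit at $+\infty$. Setting $y=y_+$ and using \eqref{e:robin}, we find $\phi_Z(Z_+)\to-\Phi_*(+\infty)/(1-z_*)$. For fixed $y$ we have $Z-z\to0$, so $\phi_*=\Phi_*$. The limits $\phi_*^\pm$ are nonzero by the fact recalled in Section~\ref{s:3}.
\end{proof}

In case (I) the limit problem does have a bounded kernel function, namely $\theta_*'$. Excluding this case therefore requires information beyond the limit.

\begin{lemma}[No degeneracy in partial burning]\label{l:partial}
Case (I) does not occur for degenerate solutions.
\end{lemma}

\begin{proof}
Suppose it does. After a change of sign, $\phi_*$ is a positive multiple of $-\theta_*'$. By Lemma~\ref{l:match}, $\phi$ has exactly one zero $Z_0$, at $y_0\to0$, and it is positive to the left of $Z_0$. Moreover $\phi$ is uniformly bounded and $\phi_Z(Z_\pm)\ge c$.

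Let $\mu=u_Z(Z_0)=-M\theta'(y_0)=o(M)$, and let $\psi=u_Z-\mu$. Differentiating \eqref{e:Z} gives $w\cL\psi=Rm$, where $m=m_0+m_1$ and
\[
m_0=\frac{s_F-\mu}{Y_F}-\frac{s_O+\mu}{Y_O},\qquad m_1=\frac{w_Z}w+\mu h'(u).
\]
We have $\mp\psi(Z_\pm)\ge cM$. By \eqref{e:decay}, $\psi_Z(Z_\pm)=-ML\,\theta''(y_\pm)=o(M)$. Both $\phi$ and $\psi$ vanish at $Z_0$. Green's identity $\int\phi Rm\,dZ=[\psi\phi_Z-\phi\psi_Z]$ therefore gives
\begin{equation}\label{e:two}
\int_{Z_-}^{Z_0}\phi Rm\,dZ\le-cM,\qquad \int_{Z_0}^{Z_+}\phi Rm\,dZ\le-cM .
\end{equation}

By \eqref{e:mono}, $m_0$ is decreasing, so $\phi\,(m_0-m_0(Z_0))\ge0$. On $J$ we have
\[
|m_1-m_1(Z_0)|\le C(L^{-1}+|\mu|)\,|y-y_0| .
\]
Since $R\,dZ=M\theta''dy$, it follows from \eqref{e:decay} that $\int_J|\phi|\,R\,|m_1-m_1(Z_0)|\,dZ=o(M)$. Finally, $\phi\cdot m(Z_0)\ge0$ on one of the two intervals in \eqref{e:two}. On that interval the integral is at least $-o(M)$, a contradiction.
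\end{proof}

\begin{lemma}[Extinction folds]\label{l:extfold}
Consider a sequence of degenerate solutions with $\beta M\to\infty$. Then $M\to1$, and eventually they are folds at which $D$ has a local minimum. The limit in \eqref{e:delta} equals $\delta_E(\gamma)$.
\end{lemma}

\begin{proof}
Lemma~\ref{l:partial} excludes case (I). Lemmas~\ref{l:match} and~\ref{l:sign} exclude case (II). So we are in case (III), and the limit is a degenerate solution of \eqref{e:linan}. By the proof of Theorem~\ref{t:2}, $\delta=\delta_E(\gamma)$.

By Lemma~\ref{l:sign} we may take $\phi_*>0$, and then $\phi>0$ on $(0,1)$ by Lemma~\ref{l:match}. Consider $\int Q_2\phi^3dy$. The contribution from outside $J$ is $O(Le^{-cL})$, by \eqref{e:decay} and Hardy's inequality. By dominated convergence, the contribution from $J$ converges to a positive multiple of the integral in Lemma~\ref{l:dir}. Hence $\int wG_{uu}\phi^3dZ<0$ eventually, and \eqref{e:fold} gives $\ddot D>0$.
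\end{proof}

\begin{lemma}[Instability at intermediate temperature]\label{l:half}
For large $\beta$, every admissible solution with $M=1/2$ has $\lambda_1<0$.
\end{lemma}

\begin{proof}
A sequence of such solutions satisfies \eqref{e:hyp}, and it falls into case (I) or (II). The function $\psi=\theta_*'+2s_F=\lim2X_F'$ is bounded, nonnegative and strictly increasing. Differentiating the limit equation gives, in both cases,
\[
-\psi''+Q_*\psi=-2s_F\,\theta_*''<0 .
\]
For a compactly supported cutoff $\chi$, this yields
\[
\int\bigl((\chi\psi)'\bigr)^2+Q_*(\chi\psi)^2=\int(\chi')^2\psi^2-2s_F\int\chi^2\psi\,\theta_*'' .
\]
The right side is negative when $\chi$ is wide enough. Since $Q\to Q_*$ locally uniformly, the same test function shows that $\lambda_1<0$ eventually.
\end{proof}

\section{The response curve for all \texorpdfstring{$D$}{D}: continuation analysis}\label{s:7}

\begin{lemma}[Uniqueness for $D\ll1$ and $D\gg1$]\label{l:ends}
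Fix $\beta$. For small $D$ there is exactly one admissible solution. It is stable, and $M\to0$ as $D\to0$. For large $D$ there is at most one admissible solution. It is stable, and $M\to1$ as $D\to\infty$.
\end{lemma}

\begin{proof}
The implicit function theorem at $(u,D)=(0,0)$ gives a small solution, which is admissible by the maximum principle argument of Section~\ref{s:2}. Since $G_u$ is bounded on the admissible region, the difference $d$ of two admissible solutions satisfies
\[
\int d_Z^2\le CD\int wd^2\le CD\int d_Z^2 .
\]
This gives uniqueness for small $D$, and the same estimate gives stability.

For large $D$, let $\eps=1-u(Z_s)$. By \eqref{e:mono}, $Y_F,Y_O\ge\eps/2$ for $|Z-Z_s|\le\eps/(2s)$, and $\int R\,dZ\le s$. Hence $D\eps^3\le C$. So $M\to1$, and $\eps<1/\beta$ for large $D$. By \eqref{e:mono} and \eqref{e:Gu}, $G_u<0$ at and between any two admissible solutions. This gives uniqueness and stability.
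\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1} and Proposition~\ref{p:1}]
Every sequence of degenerate solutions with $\beta\to\infty$ has a subsequence to which Lemma~\ref{l:ignfold} or Lemma~\ref{l:extfold} applies. So for large $\beta$, every degenerate solution is of one of two types:
\begin{itemize}
\item an \emph{ignition fold}, where $M<1/4$ and $D$ has a local maximum;
\item an \emph{extinction fold}, where $M>3/4$ and $D$ has a local minimum.
\end{itemize}
Fix such a $\beta$, large enough for Lemma~\ref{l:half} as well. Every arc begins at $D=0$ or at an extinction fold, and it ends at an ignition fold or at $D=\infty$. By Lemma~\ref{l:ends}, exactly one arc begins at $D=0$, and at most one ends at $D=\infty$.

On a stable arc, $\partial_Du=\cL^{-1}G>0$, so $M$ is increasing. A stable arc therefore cannot lead from an extinction fold to an ignition fold. Hence the stable arc attached to an ignition fold begins at $D=0$, and the stable arc attached to an extinction fold ends at $D=\infty$. It follows that there is at most one fold of each type.

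The arc that begins at $D=0$ is stable, so it never reaches $M=1/2$, by Lemma~\ref{l:half}. By Lemma~\ref{l:ends} it cannot extend to $D=\infty$. It thus ends at an ignition fold, at a value $D_I$. The other arc that ends there has index one, so it does not begin at $D=0$. It begins at an extinction fold, at a value $D_E<D_I$. The stable arc from that fold extends to $D=\infty$.

These three arcs use all the available ends, so there are no other solutions. This proves Theorem~\ref{t:1} and property (A). Property (B) follows from Lemma~\ref{l:ignfold}. Property (C) follows from Lemma~\ref{l:extfold}, since $h(1)=\beta/(1+\sigma)$, $h'(1)=\beta/(1+\sigma)^2$ and $w(Z_s)=2\pi e^{x_s^2}$.
\end{proof}

\section{Conclusions}\label{s:8}

\subsection{Summary of the main results}

At large activation energy, the steady states of \eqref{e:pde} form one S-shaped curve, with no isolas, secondary bifurcations, or further turning points. Its two folds converge to the turning points of \eqref{e:ign} and \eqref{e:linan}. Monotonicity of the two reactant profiles drives the proof. It keeps kernel functions from changing sign (Lemmas~\ref{l:sign} and~\ref{l:partial}), and through \eqref{e:S} it fixes the direction of the extinction turn.

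\subsection{Discussion and future directions}

The threshold for $\beta$ in Theorem~\ref{t:1} comes from a compactness argument and is not explicit. We do not know whether, for given $Z_s$ and $\sigma$, a single value of $\beta$ separates monotone from S-shaped response curves.

Li\~n\'an's formal analysis also covers streams at different temperatures. Theorem~\ref{t:2} applies to that setting whenever $|\gamma|<1$, but Theorem~\ref{t:1} does not. Ignition then takes place far out in the hotter stream, and Lemma~\ref{l:peak} would need a substitute.

Finally, the stability statements concern the scalar equation \eqref{e:pde}. For Lewis numbers different from one, the linearization is a system that is not self-adjoint, and the change of stability need not occur at the fold \cite{kg}.

\end{document}
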